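\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat \C}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Conformal measures for meromorphic maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bara\'nski, Karpi\'nska and Zdunik which link the $t$-conformal measures of a transcendental meromorphic map $f$ to its topological pressure $P(f,t)$. The measure is obtained as a single weak limit of normalised Poincar\'e series whose base points tend to infinity. This removes Patterson's weights and the error terms from the construction. It also gives the measure, with the same decay at infinity, whenever $P(f,t)\le 0$, and not only when $P(f,t)=0$. The converse results follow from one integral identity. We correct their statements in two cases involving atomic measures.
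\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\C\to\clC$ is a transcendental meromorphic (possibly entire) function and $f^n$ is its $n$-th iterate. The \emph{Julia set} $J(f)$ is the set of points of $\C$ near which the iterates are not all defined or do not form a normal family. In particular, $\infty\notin J(f)$. Background can be found in \cite{Ber}.

We are concerned with two objects of the thermodynamic formalism. Both are defined through the \emph{spherical derivative}
\[
|f^*(z)|=\frac{(1+|z|^2)|f'(z)|}{1+|f(z)|^2},
\]
extended to the poles by continuity. For $t>0$, a Borel probability measure $m_t$ on $J(f)$ is called \emph{$t$-conformal} if
\begin{equation}\label{eq:conf}
m_t(f(A))=\int_A|f^*|^t\,dm_t
\end{equation}
whenever $f$ is injective on the Borel set $A\subset\C$. The \emph{topological pressure} is
\begin{equation}\label{eq:P}
P(f,t)=\lim_{n\to\infty}\frac1n\ln S_n(t,z),\qquad\text{where}\quad
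S_n(t,z)=\sum_{w\in f^{-n}(z)}|(f^n)^*(w)|^{-t}
\end{equation}
and $z$ is a typical point.

Conformal measures go back to S.~Patterson \cite{Pat} and D.~Sullivan \cite{Sul83}, and a general form of their construction is due to M.~Denker and M.~Urba\'nski \cite{DU}. V.~Mayer and M.~Urba\'nski \cite{MU08} carried it out for transcendental maps of finite order under a growth condition on the derivative. Later developments are surveyed in \cite{MU20}.

K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik \cite{BKZ12,BKZ18} worked without growth conditions. Let $\Sing(f)$ be the set of finite critical and asymptotic values of $f$, and let $\PP(f)\subset\C$ be the union of their forward orbits. It is shown in \cite{BKZ12} that \eqref{eq:P} makes sense (see Theorem~\ref{thm:P}) in each of the following cases:
\begin{itemize}
\item[(a)] $\Sing(f)$ is finite (class $\mathcal S$);
\item[(b)] $\Sing(f)$ is bounded (class $\mathcal B$), $f$ is non-exceptional and $J(f)\setminus\overline{\PP(f)}\ne\emptyset$.
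\end{itemize}
Case (b) includes the \emph{hyperbolic} maps, i.e.\ those for which $\overline{\PP(f)}$ is bounded and does not meet $J(f)$. The remaining terms are recalled in Section~\ref{sec:prelim}. The paper \cite{BKZ18} addresses a problem posed by R.~D.~Mauldin.

\begin{question*}
Does $f$ have a $t$-conformal measure exactly when $P(f,t)=0$?
\end{question*}

Our aim is to give simpler proofs of the three theorems of \cite{BKZ18}. We keep their labels. Let $I(f)$ be the set of points whose iterates are all defined and tend to $\infty$. We also regard an orbit which lands on $\infty$ as converging to $\infty$, and accordingly put $\widehat I(f)=I(f)\cup\bigcup_{n\ge1}f^{-n}(\infty)$.

\begin{thmA}
Let $m_t$ be a $t$-conformal measure of a hyperbolic map $f$. Then $P(f,t)\le0$, and equality holds if $m_t(J(f)\setminus\widehat I(f))>0$. Here $\widehat I(f)$ can be replaced by $I(f)$, unless $m_t$ has an atom at a multiple pole of $f$.
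\end{thmA}

This is deduced from the next result, which does not require hyperbolicity.

\begin{thmB}
Let $f$ satisfy {\rm(a)} or {\rm(b)} and let $m_t$ be a $t$-conformal measure.
\begin{itemize}
\item[\rm(i)] If $P(f,t)>0$, then $m_t(E)=1$ for some $E\subset J(f)\cap\overline{\PP(f)}$. The set $E$ has Hausdorff dimension $0$ in case {\rm(a)}, and consists of at most two exceptional values of $f$ in case {\rm(b)}.
\item[\rm(ii)] If $P(f,t)<0$, then for $m_t$-almost every $z$ the spherical distance from $f^n(z)$ to $\PP(f)\cup\{\infty\}$ tends to $0$.
\end{itemize}
\end{thmB}

The principal result is the existence theorem.

\begin{thmC}
Let $f$ satisfy {\rm(a)} or {\rm(b)} and have a logarithmic tract over $\infty$. For every $t>0$ with $P(f,t)\le0$ there is a $t$-conformal measure $m_t$ such that
\begin{equation}\label{eq:moment}
\int_{|z|>2}\frac{|z|^t}{(\ln|z|)^{3t}}\,dm_t(z)<\infty .
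\end{equation}
In particular, $m_t(\{|z|\ge r\})=o\big((\ln r)^{3t}/r^t\big)$ as $r\to\infty$.
\end{thmC}

\begin{rem}
In \cite{BKZ18}, Theorem~C assumes $P(f,t)=0$. Theorems A and B differ from the statements in the arXiv version of \cite{BKZ18} in two places. There, Theorem~A is stated with $I(f)$ for all measures, and Theorem~B asserts $P(f,t)\le0$ in case (b) even for measures carried by the exceptional values. Examples~\ref{ex:pole} and~\ref{ex:exc} show that both of these assertions fail, so the two provisos cannot be dropped.
\end{rem}

\begin{rem}
By Theorems A and C, a hyperbolic map with a logarithmic tract over $\infty$ has a $t$-conformal measure if and only if $P(f,t)\le0$. For such maps, Mauldin's question is therefore of interest only for measures not carried by $\widehat I(f)$. V.~Mayer and A.~Zdunik \cite{MZ} found hyperbolic entire maps with no conformal measure on the set of non-escaping points of $J(f)$.
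\end{rem}

Let us say what is simplified and where the ideas come from. The proof of Theorem~C in \cite{BKZ18}, the only one we know in this generality, keeps the base point of the Poincar\'e series $\sum_n e^{-ns}S_n(t,z)$ fixed. The atom at that point spoils conformality. To make it negligible, the series is forced to diverge by means of Patterson's weights, and the errors caused by the weights are then estimated. We let the base point tend to infinity instead. On every bounded set, the approximating measures then eventually satisfy \eqref{eq:conf} exactly, up to a constant factor $e^{1/j}$.

Moving the base point is a classical device of potential theory. It was used by D.~Sullivan \cite{Sul87} on non-compact manifolds and by K.~Thomsen \cite{Tho}, who also credits V.~Cyr, for local homeomorphisms of locally compact spaces. Thomsen's construction is the closest to ours. It yields possibly infinite conformal measures under non-positive pressure, and he applies it to $\lambda e^z$ with $0<\lambda<1/e$. Here critical points are allowed and a probability measure is required. To obtain one, we use the idea from \cite{BKZ18} that growth of $S_1(t,\cdot)$ at infinity gives tightness. A single integral replaces the summation over dyadic annuli performed there.

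For Theorem~B we integrate $S_n(t,\cdot)$ against $m_t$, using the standard duality between conformal measures and the transfer operator. This treats (a) and (b) together. It dispenses with the shrinking neighbourhoods of $\PP(f)$, the partitions and the subexponential distortion estimates of \cite{BKZ18}.

No result of \cite{BKZ18} is used. From \cite{BKZ12} the proofs take only the theorem which defines $P(f,t)$, on which \cite{BKZ18} relies as well. The distortion estimates we need are derived directly from the classical Koebe theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We fix $t>0$ and write $S_n(z)=S_n(t,z)\in[0,\infty]$, with $S_0=1$ and $0^{-t}=\infty$. The Euclidean disc of centre $z$ and radius $r$ is $\D(z,r)$, and $\D=\D(0,1)$. The set $\Crit(f^n)$ of zeros of $|(f^n)^*|$ is countable, and $f^n$ is locally injective at all other points of its domain. Note that $\Crit(f)$ includes the multiple poles. Measures on $J(f)$ are also viewed as measures on $\clC$.

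An \emph{exceptional value} of $f$ is a point with finite backward orbit. There are at most two of them. The map $f$ is \emph{non-exceptional} if all its singularities over exceptional values lying in $J(f)$ are logarithmic. This condition enters only through Theorem~\ref{thm:P}. Of a \emph{logarithmic tract over $\infty$} we use only that it is a simply connected domain $U\subsetneq\C$ such that $f:U\to\{z\in\C:|z|>R\}$ is a covering, for some $R>0$.

We use the following standard facts (see \cite{Ber}). The set $J(f)$ is closed in $\C$ and has no isolated points. It satisfies $f^{-1}(J(f))\subset J(f)$ and $f(J(f))\subset J(f)\cup\{\infty\}$. If $z\in J(f)$ is not an exceptional value, then its backward orbit is dense in $J(f)$. All branches of $f^{-n}$ are defined and univalent on any disc disjoint from $\PP(f)$. It follows that $\Sing(f)\neq\emptyset$, since otherwise $f^{-1}$ would have an entire univalent, hence affine, branch. Finally, $J(f)$ has positive Hausdorff dimension \cite{Sta94}.

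\subsection*{Distortion estimates}
Put $g^\#=|g'|/(1+|g|^2)$. The next lemma is a spherical form of the Koebe theorem. The trick of considering $g$ together with its reciprocal is taken from \cite[Section~3]{BKZ12}, which follows \cite{Sta99}.

\begin{lem}\label{lem:koebe}
For every $a\in\C$ there is $K>0$ such that every univalent $g:\D\to\C\setminus\{a\}$ satisfies
\[
\frac{1-|u|}{K}\le\frac{g^\#(u)}{g^\#(0)}\le\frac{K}{(1-|u|)^3},\qquad u\in\D .
\]
\end{lem}

\begin{proof}
Both $g$ and $h=1/(g-a)$ are holomorphic and univalent. By the Koebe theorem, the functions $q=1/|g'|$ and $q=1/|h'|$ satisfy
\[
\tfrac12(1-|u|)^3\,q(0)\le q(u)\le 8(1-|u|)^{-1}q(0).
\]
Hence so does their sum $(1+|g-a|^2)/|g'|$. This sum is comparable to $1/g^\#$, with constants depending only on $a$.
\end{proof}

\subsection*{Pressure for transcendental maps}
The precise meaning of \eqref{eq:P} is as follows.

\begin{thm}[{\cite[Theorems A, B and Section 4]{BKZ12}}]\label{thm:P}
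Let $f$ satisfy {\rm(a)} or {\rm(b)}. There is a value $P(f,t)$, possibly $+\infty$, such that \eqref{eq:P} holds for all $z\in J(f)\setminus\overline{\PP(f)}$. In case {\rm(a)} it also holds for all $z\in\C$ outside a set of Hausdorff dimension $0$.
\end{thm}

Call $z\in J(f)$ \emph{good} if \eqref{eq:P} holds at $z$. There are infinitely many good points. In case (a) this is because $J(f)$ has positive dimension, and in case (b) because $J(f)$ has no isolated points.

\section{Introductory results}\label{sec:intro}

The first lemma is used for Theorem~B and the second for Theorem~C.

\begin{lem}\label{lem:int}
Let $m_t$ be $t$-conformal and $n\ge1$. Then $f^n$ maps null sets to null sets, and for every Borel set $A\subset\C$,
\[
\int_A S_n\,dm_t=m_t\big(f^{-n}(A)\setminus\Crit(f^n)\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:conf} and the chain rule,
\[
\int_{f^n(X)}\varphi\,dm_t=\int_X(\varphi\circ f^n)\,|(f^n)^*|^t\,dm_t
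\]
for every Borel function $\varphi\ge0$ and every Borel set $X$ on which $f^n$ is defined and injective. The domain of $f^n$ is a countable union of such sets, which gives the first claim. Taking $X$ to be a single point, we see that $f^n(\Crit(f^n))$ is null.

Now partition $f^{-n}(A)\setminus\Crit(f^n)$ into countably many such sets $X$. Apply the formula to $\varphi=|(f^n)^*|^{-t}\circ(f^n|_X)^{-1}$, extended by zero, and sum over $X$. Outside $f^n(\Crit(f^n))$ these functions add up to $\mathbf 1_AS_n$, so the identity follows.
\end{proof}

\begin{lem}\label{lem:tract}
If $f$ has a logarithmic tract over $\infty$, then there are $c>0$ and $r_0>e^3$ such that
\[
S_1(z)\ge c\,\frac{|z|^t}{(\ln|z|)^{3t}}\qquad\text{for }|z|>r_0 .
\]
\end{lem}

\begin{proof}
Let $U$ be the tract. The maps $f|_U$ and $\Phi(u)=R\exp\frac{1+u}{1-u}$, $u\in\D$, are universal coverings of $\{|z|>R\}$. So $f\circ g=\Phi$ for some conformal map $g:\D\to U$. For large $|z|$, let $\zeta$ be the principal logarithm of $z/R$ and put $u=(\zeta-1)/(\zeta+1)$. Then $\Phi(u)=z$ and, as $z\to\infty$,
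\[
1-|u|^2=\frac{4\re\zeta}{|\zeta+1|^2}\sim\frac4{\ln|z|},\qquad
\Phi^\#(u)=\frac{|z|\,|\zeta+1|^2}{2(1+|z|^2)}\sim\frac{(\ln|z|)^2}{2|z|}.
\]
Since $U\ne\C$, Lemma~\ref{lem:koebe} gives $g^\#(u)\ge\mathrm{const}/\ln|z|$. It remains to note that
\[
S_1(z)\ge|f^*(g(u))|^{-t}=\big(g^\#(u)/\Phi^\#(u)\big)^t.\qedhere
\]
\end{proof}

The following two examples explain the provisos in Theorems A and B. They are not needed in the proofs.

\begin{ex}\label{ex:pole}
The map $f(z)=\frac12\tan^2z$ has $\Sing(f)=\{0,-\frac12\}$ and sends $\{|z|\le\frac12\}$ into its interior, so it is hyperbolic. Let $t>2$. Then $P(f,t)<0$ by \cite[Theorem~B]{BKZ12}. The point $p=\pi/2$ is a double pole. By periodicity $S_1$ is bounded on $J(f)\cap\{|z|\le r\}$ for each $r$, and $S_1(z)\asymp|z|^{t/2}$ near $\infty$. In particular $S_1$, which is positive and lower semicontinuous on $J(f)$, has a positive infimum there. Hence $S_n(p)\le\mathrm{const}\cdot S_{n+1}(p)$, all $S_n(p)$ are finite, and so is the measure
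\[
\nu=\sum_{n\ge0}\ \sum_{w\in f^{-n}(p)}|(f^n)^*(w)|^{-t}\delta_w .
\]
We have $\nu(\{f(w)\})=|f^*(w)|^t\nu(\{w\})$ for every $w\in\C$, including $w=p$, where both sides vanish. After normalisation, $\nu$ is a $t$-conformal measure giving full mass to $J(f)\setminus I(f)$, although $P(f,t)<0$.
\end{ex}

\begin{ex}\label{ex:exc}
As observed in \cite{BKZ18}, the Dirac measure $\delta_0$ is $t$-conformal for $f(z)=ze^z$ and every $t>0$. This map satisfies (b). Indeed, $\Sing(f)=\{0,-1/e\}$, the singularity over $0$ is logarithmic, and $\overline{\PP(f)}$ is countable because the orbit of $-1/e$ tends to $0$. However, $P(f,1)>0$. This is because $\inf\{t:P(f,t)\le0\}$ is the hyperbolic dimension of $J(f)$ \cite{BKZ12}, which exceeds $1$ \cite{BKZ09}.
\end{ex}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem~B]
(i) By Lemma~\ref{lem:int}, $\int S_n\,dm_t\le1$ for all $n$. Therefore the set
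\[
E=\Big\{z\in J(f):\sum_{n\ge1}n^{-2}S_n(z)<\infty\Big\}
\]
has full measure. If $P(f,t)>0$, no point of $E$ is good. By Theorem~\ref{thm:P}, $E\subset\overline{\PP(f)}$, and in case (a) the set $E$ has dimension $0$.

In case (b), the open set $W=\C\setminus\overline{\PP(f)}$ is null and meets $J(f)$. Its forward images are null by Lemma~\ref{lem:int}, and they cover $J(f)$ except possibly for the exceptional values. So we may remove all other points from $E$.

(ii) Let $z_0\in J(f)\setminus\overline{\PP(f)}$. Choose $r$ with $\D(z_0,2r)\cap\PP(f)=\emptyset$ and put $D=\D(z_0,r)$. All branches of $f^{-n}$ on $\D(z_0,2r)$ omit a fixed point $a\in\Sing(f)$. Hence Lemma~\ref{lem:koebe} gives $S_n\le CS_n(z_0)$ on $D$, with $C$ independent of $n$. Since $f^{-n}(D)$ does not meet $\Crit(f^n)$, Lemma~\ref{lem:int} yields
\[
m_t(f^{-n}(D))=\int_DS_n\,dm_t\le CS_n(z_0).
\]
The right-hand side decays exponentially, because $z_0$ is good and $P(f,t)<0$. By the Borel--Cantelli lemma, almost every orbit visits $D$ only finitely often. Countably many such discs cover $J(f)\setminus\overline{\PP(f)}$. Thus almost every orbit has all its limit points in $\overline{\PP(f)}\cup\{\infty\}$, which is the assertion.
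\end{proof}

\begin{proof}[Proof of Theorem~A]
Now the compact sets $J(f)\cup\{\infty\}$ and $\overline{\PP(f)}$ are disjoint. So (i) excludes $P(f,t)>0$, and (ii) shows that $P(f,t)<0$ implies $m_t(\widehat I(f))=1$.

Suppose that the countable set $\widehat I(f)\setminus I(f)$ contains an atom. The only critical points in $J(f)$ are poles, so by \eqref{eq:conf} the pole $p$ on the orbit of this atom is also an atom. Since $|f^*(p)|^tm_t(\{p\})=m_t(\{\infty\})=0$, the pole $p$ is multiple.
\end{proof}

\section{Construction of the measure -- proof of Theorem C}

\subsection*{The approximating measures}
By Picard's theorem, every infinite subset of $\C$ contains a point whose preimage is infinite, and hence unbounded. Choose a good point $z_0$ with this property. By induction, $f^{-n}(z_0)$ is unbounded for all $n\ge1$.

Since $P(f,t)\le0$, there is $N\ge1$ such that $S_n(z_0)<\infty$ for $n\ge N$. Take points $z_j\in f^{-N}(z_0)$, $j\ge1$, with $z_j\to\infty$. The chain rule gives $S_n(z_j)\le|(f^N)^*(z_j)|^tS_{n+N}(z_0)$ for all $n\ge0$. Using $P(f,t)\le0$ again, we get
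\[
1\le\Sigma_j:=\sum_{n\ge0}e^{-n/j}S_n(z_j)<\infty .
\]
So we can define probability measures on $J(f)$ by
\[
\mu_j=\frac1{\Sigma_j}\sum_{n\ge0}e^{-n/j}\sum_{w\in f^{-n}(z_j)}|(f^n)^*(w)|^{-t}\,\delta_w .
\]
As $\Sigma_j<\infty$, none of the derivatives in this sum vanishes. Comparing the $n$-th term at $f(w)$ with the $(n+1)$-st term at $w$, we obtain
\begin{equation}\label{eq:atoms}
\mu_j(\{f(w)\})=e^{1/j}\,|f^*(w)|^t\,\mu_j(\{w\})\qquad\text{for all }w\in\C\setminus\{z_j\}.
\end{equation}

\subsection*{Tightness and decay}
By the chain rule,
\[
\int S_1\,d\mu_j=\frac1{\Sigma_j}\sum_{n\ge0}e^{-n/j}S_{n+1}(z_j)\le e^{1/j}\le e .
\]
Let $\psi(r)=r^t/(\ln r)^{3t}$ for $r>r_0$ and $\psi(r)=0$ otherwise. This function is non-decreasing, lower semicontinuous and unbounded. Lemma~\ref{lem:tract} gives $\int\psi(|z|)\,d\mu_j\le e/c$, so the sequence $(\mu_j)$ is tight. By Prokhorov's theorem, a subsequence converges weakly to a probability measure $m_t$ on $J(f)$. From now on $j$ runs through this subsequence.

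By lower semicontinuity, $\int\psi(|z|)\,dm_t\le e/c$, which proves \eqref{eq:moment}. Consequently,
\[
\psi(r)\,m_t(\{|z|\ge r\})\le\int_{|z|\ge r}\psi(|z|)\,dm_t\to0\qquad\text{as }r\to\infty .
\]

\subsection*{Conformality}
Let $D\subset\C$ be an open disc. Since $z_j\to\infty$, the identity \eqref{eq:atoms} holds on all of $D$ for large $j$.

Suppose first that $f$ is injective on $D$, and let $\varphi$ be continuous with compact support in $D$. Multiplying \eqref{eq:atoms} by $\varphi(w)$ and summing over $w\in D$, we get
\[
\int_{f(D)}\varphi\circ(f|_D)^{-1}\,d\mu_j=e^{1/j}\int_D\varphi\,|f^*|^t\,d\mu_j .
\]
Both integrands, extended by zero, are continuous on $\clC$. Letting $j\to\infty$, we see that the finite measures $A\mapsto m_t(f(A))$ and $|f^*|^t\,dm_t$ on $D$ give the same integral to every such $\varphi$. Thus \eqref{eq:conf} holds for all Borel sets $A\subset D$.

Next let $D$ be centred at a point $p\in\Crit(f)$. Since $f(D)$ is open, weak convergence and \eqref{eq:atoms} give
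\[
m_t(\{f(p)\})\le\liminf_{j\to\infty}\mu_j(f(D))\le\sup_D|f^*|^t .
\]
Shrinking $D$, we find that $m_t(\{f(p)\})=0$. This is \eqref{eq:conf} for $A=\{p\}$.

Every Borel set $A\subset\C$ is a countable disjoint union of sets of these two kinds. If $f$ is injective on $A$, their images are disjoint as well, and \eqref{eq:conf} follows by summation. Theorem~C is proved.\qed

\end{document}
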